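\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Di}{\operatorname{div}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Classification of almost quarter-pinched ancient Ricci flows}
\author{Claude}
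\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the complete ancient Ricci flows of dimension $n\ge4$ whose sectional curvature is pointwise $(\frac14-\eps(n))$-pinched. Apart from flat flows, each is covered by a shrinking compact rank one symmetric space or by a flow coming out of a projective space. Flows of the second kind are parametrized by a closed simplex, of dimension $\lfloor\frac{m-1}2\rfloor$ for $\CP^m$, $m-1$ for $\HP^m$, and $1$ for the Cayley plane.

In particular, the rigidity theorem of Brendle--Huisken--Sinestrari extends to the borderline case: a pointwise $\frac14$-pinched ancient flow is locally symmetric. We also complete the classification of ancient flows asymptotic to the Fubini--Study metric, by treating odd complex dimensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Ancient flows below quarter pinching}
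A solution of the Ricci flow $\partial_tg=-2\Ric(g)$ is \textbf{ancient} if it exists for all sufficiently negative times. Such solutions describe the formation of singularities, and their rigidity under curvature pinching is the parabolic counterpart of the sphere theorem. In this paper manifolds are connected, and complete flows have bounded curvature on compact time intervals.

A metric is \textbf{pointwise $\delta$-pinched} if $0\le\delta K(\pi_1)\le K(\pi_2)$ for any two planes $\pi_1,\pi_2$ tangent at the same point. Brendle--Schoen \cite{BS1,BS2} proved that for $\delta\ge\frac14$ the flow of such a metric on a closed manifold becomes round, unless the metric is locally symmetric. Brendle--Huisken--Sinestrari \cite{BHS} proved the backward version above the threshold: a closed ancient flow which is pointwise $\delta$-pinched with $\delta>\frac14$ has constant curvature. The projective spaces show that this fails at $\delta=\frac14$.

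For a single metric, no new manifolds appear slightly below $\frac14$. Under global pinching this is due to Berger \cite{Be83} and Abresch--Meyer \cite{AM96} up to homeomorphism or cohomology type, and to Petersen--Tao \cite{PT09} up to diffeomorphism. New ancient flows do appear. Kr\"oncke \cite{Kr20} found one that comes out of the Fubini--Study metric (see also Knopf--\v Se\v sum \cite{KS}), and its pinching tends to $\frac14$ as $t\to-\infty$. We determine all ancient flows in this range.

Two ancient flows are \textbf{equivalent} if they agree for very negative times after a diffeomorphism, a parabolic rescaling and a time translation.

\begin{theorem}[Classification]\label{t:main}
For each $n\ge4$ there is $\eps(n)>0$ with the following property. Let $(M^n,g(t))$ be a nonflat complete ancient Ricci flow which is pointwise $(\frac14-\eps(n))$-pinched for all sufficiently negative $t$. Then $M$ is compact, and its universal cover is either
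\begin{enumerate}
\item a shrinking compact rank one symmetric space, or
\item equivalent to exactly one of the flows $g^a$ on $\CP^m$, $\HP^m$ or $\OP^2$ from Theorem \ref{t:simplex}.
\end{enumerate}
Conversely, for every $\eps>0$ these flows are $(\frac14-\eps)$-pinched for all sufficiently negative $t$.
\end{theorem}

We assume no noncollapsing, diameter or Type I bound. The constant $\eps(n)$ comes from a compactness argument and is not explicit. The theorem also settles the borderline case, and it determines the quotients.

\begin{cor}\label{c:borderline}
A complete ancient Ricci flow of dimension $n\ge4$ which is pointwise $\frac14$-pinched is locally symmetric.
\end{cor}

\begin{cor}\label{c:quotients}
Suppose that $M$ in Theorem \ref{t:main} is neither simply connected nor locally symmetric. Then $M=\CP^{2k-1}/\mathbb Z_2$ for some $k\ge2$. On this manifold such flows are parametrized, up to equivalence, by a closed simplex of dimension $\lfloor k/2\rfloor-1$.
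\end{cor}

\subsection{Ancient flows coming out of projective spaces}
Let $(P,\bar g)$ be $\CP^m$ or $\HP^m$ with $m\ge2$, or $\OP^2$ with $m=2$. A flow is \textbf{asymptotic to} $\bar g$ if suitable rescaled pull-backs of $g(t)$ converge smoothly to $\bar g$ as $t\to-\infty$. It is \textit{trivial} if it is equivalent to the shrinking flow of $\bar g$.

Put $N=m+1$. The isometry group $G$ of $P$ acts on the space $V$ of traceless Hermitian $N\times N$ matrices over $\mathbb C$, $\mathbb H$ or $\mathbb O$, and the orbits are classified by the eigenvalues. Let
\[
E_p=\diag(\underbrace{N-p,\dots,N-p}_{p},\underbrace{-p,\dots,-p}_{N-p}),\qquad
r=\begin{cases}\lfloor N/2\rfloor,&P=\CP^m,\\ N-1,&P=\HP^m,\ \OP^2,\end{cases}
\]
and let $\Delta_P$ be the closed simplex with vertices $E_1,\dots,E_r$. For $a\in\Delta_P$, let $p(a)$ be the number of eigenvalues of $a$ that exceed the smallest one.

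\begin{theorem}[Moduli of ancient flows]\label{t:simplex}
There are nontrivial ancient flows $g^a(t)$, $a\in\Delta_P$, asymptotic to $\bar g$, such that every nontrivial ancient flow asymptotic to $\bar g$ is equivalent to exactly one of them. For sufficiently negative $t$, the isometry group of $g^a(t)$ is the stabilizer $G_a$, and the traceless Ricci curvature satisfies
\[
\max_P\frac{|\Ric^\circ|}{R}\asymp
\begin{cases}
(\log|t|)^{-1},&P=\CP^m,\quad 2p(a)<N,\\
(\log|t|)^{-1/2},&P=\CP^m,\quad 2p(a)=N,\\
|t|^{-1/(m+2)},&P=\HP^m,\\
|t|^{-1/3},&P=\OP^2.
\end{cases}
\]
\end{theorem}

In particular, every ancient flow asymptotic to $\CP^m$ is invariant under a torus of rank $m$.

Parts of this theorem are known. Choi--Lai \cite{CL} classified the ancient flows asymptotic to a compact \textit{integrable} shrinker by the unstable modes that are not Lie derivatives. This covers $\HP^m$ and $\OP^2$, where it remains only to divide by $G$, but it does not cover $\CP^m$. Yu Li \cite{Li} parametrized the slowly converging flows that he calls \textit{principal}, those governed by the first nonzero term of the equation for the neutral modes. For even $m$ he deduced that the flows on $\CP^m$ with a given $p$ have local moduli $\mathrm{Herm}_0(p)/U(p)$, and that $\CP^2$ carries exactly one nontrivial flow. For odd $m$ he constructed a non-principal flow, with the rate $(\log|t|)^{-1/2}$.

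What is new in Theorem \ref{t:simplex} is the classification for odd $m$, where the non-principal flows form a family of dimension $\frac{m-1}2$, and the description of all types together as one closed simplex. Our proof does not use the results of \cite{CL,Li}, although we work in a divergence-free gauge as in \cite{Li}.

\medskip
\textit{Outline of Theorem \ref{t:simplex}}: We pull the flow into a slice through $\bar g$ for all negative times, which removes the growing modes caused by diffeomorphisms. The ancient solutions then lie on a center-unstable manifold and solve an equivariant ODE on $V$. On $\CP^m$ this ODE is $A'=\kappa(A^2)_0+O(|A|^3)$, where $(\cdot)_0$ is the traceless part. By symmetry, each gap between two eigenvalues of $A$ solves a homogeneous linear equation, whatever the higher order terms are. One of these gaps would blow up backward in time, so it vanishes, and this confines $A$ to the cone over $\Delta_P$. On that cone the quadratic term points outward, except along one ray when $m$ is odd. There the direction is decided by the fourth order term of Perelman's entropy, which we compute in Appendix \ref{app}.

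\medskip
\textit{Outline of Theorem \ref{t:main}}: The main difficulty is that pointwise pinching does not compare the curvature at different points and does not exclude collapsing. We first show that a nonflat $\frac14$-pinched ancient flow is compact. An injectivity radius estimate for long manifolds turns this into a uniform bound on $\max R/\min R$ for almost $\frac14$-pinched flows. The flow is then of Type I and noncollapsed, so its backward limits are compact shrinkers. These are symmetric if $\eps$ is small, and Theorem \ref{t:simplex} applies.

\section{Reduction to a finite-dimensional flow}\label{sec:reduction}

The main result in this section is Proposition \ref{p:reduction}, which reduces the ancient flows near $\bar g$ to an ODE on $V$. We normalize $\Ric_{\bar g}=\bar g$ and write $n=\dim P$. Inner products in $L^2$ are taken with the normalized volume of $\bar g$. Two metrics are \textit{homothetic} if they differ by a diffeomorphism and a constant factor.

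We first recall the spectrum. The first nonzero eigenvalue of $-\Delta$ is
\[
\lambda_1=2\ \text{ on }\CP^m,\qquad\lambda_1=\tfrac{2(m+1)}{m+2}\ \text{ on }\HP^m,\qquad\lambda_1=\tfrac43\ \text{ on }\OP^2,
\]
and all later eigenvalues exceed $2$. Viewing $P$ as the set of projections of rank one, the first eigenfunctions are $\varphi_A(x)=\operatorname{Re}\tr(Ax)$, $A\in V$. The operator $L=\Delta+2\mathring R$ on symmetric 2-tensors is negative definite on transverse traceless (TT) tensors, by Koiso \cite{Ko} and Semmelmann--Weingart \cite{SW}; see also \cite{CH}. It preserves
\[
Z=\Big\{h:\ \Di_{\bar g}h=0,\ \int\tr_{\bar g}h\,dV_{\bar g}=0\Big\}.
\]
The space $Z$ is spanned by the TT tensors and by the tensors $\psi\bar g+\frac1{\lambda-1}\nabla^2\psi$ with $\Delta\psi=-\lambda\psi$ and $\lambda>0$. On the latter, $L=2-\lambda$. Hence the only nonnegative eigenvalue of $L|_Z$ is $2-\lambda_1$, and its eigenspace is the image of the injective map
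\[
S:V\to Z,\qquad S(A)=2\varphi_A\bar g+\tfrac2{\lambda_1-1}\nabla^2\varphi_A.
\]

Let $Z_k$ be the part of $Z$ in the little H\"older space $h^{k,1/2}$. Smallness will refer to the $C^{10,1/2}$-norm. We use Ebin's slice theorem \cite{Eb} in the following form.

\begin{lemma}\label{l:slice}
If $g$ is smooth and $g-\bar g$ is small, then there are $Q>0$ and a diffeomorphism $\phi$ such that $h=Q\phi^*g-\bar g$ lies in $Z$ and $\|h\|\le C\|g-\bar g\|$. If $g$ depends smoothly on a parameter, then so do $Q$ and $\phi$. If $h_1,h_2\in Z$ are small and $\bar g+h_2=Q\phi^*(\bar g+h_1)$, then $Q=1$ and $\phi\in G$.
\end{lemma}

Let $h\in Z_{10}$ be small and $g=\bar g+h$. There are a unique number $\alpha(h)$ and a unique vector field $X(h)$, orthogonal to the Killing fields of $\bar g$, such that
\[
\NN(h):=-2\Ric_g+\alpha(h)g+\LL_{X(h)}g\ \in Z_8.
\]
Indeed, the map $(\alpha,X,z)\mapsto\alpha g+\LL_Xg+z$ is an isomorphism onto $h^{8,1/2}$ for $h=0$, hence for small $h$. The map $\NN$ is smooth and $G$-equivariant, and $\alpha(0)=2$. The linearization of $-2\Ric+2g$ at $\bar g$ equals $L$ up to a Lie derivative, so $D\NN(0)=L$. We study the equation
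\begin{equation}\label{eq:gauged}
\partial_\tau h=\NN(h).
\end{equation}
The next lemma shows that this gauge is available for all negative times.

\begin{lemma}\label{l:gauge}
Let $g(t)$ be an ancient Ricci flow which, for all sufficiently negative $t$, is homothetic to a metric sufficiently close to $\bar g$. Then there is a small ancient solution of \eqref{eq:gauged} such that
\begin{equation}\label{eq:change}
\bar g+h(\tau)=Q\,\phi_\tau^*g(t),\qquad \frac{d\tau}{dt}=Q,\qquad\frac{dQ}{d\tau}=\alpha(h)Q.
\end{equation}
Every small smooth ancient solution of \eqref{eq:gauged} arises in this way. Two flows are equivalent if and only if their solutions agree for very negative $\tau$, up to a translation of $\tau$ and an element of $G$.
\end{lemma}

\begin{proof}
Near any given time, Lemma \ref{l:slice} gives a smooth curve $h=Q\phi_t^*g(t)-\bar g$ in $Z$. With $d\tau=Q\,dt$ it satisfies
\[
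\partial_\tau h=-2\Ric_{\bar g+h}+(\partial_\tau\log Q)(\bar g+h)+\LL_Y(\bar g+h)
\]
for some vector field $Y$. Composing $\phi_t$ with the solution of an ODE in $G$, we make $Y$ orthogonal to the Killing fields. Since $\partial_\tau h\in Z$, this equation is then \eqref{eq:gauged}. By the uniqueness in Lemma \ref{l:slice}, the local solutions on consecutive intervals can be joined by elements of $G$. We have $\frac d{dt}Q^{-1}=-\alpha(h)$, which is close to $-2$. So $Q^{-1}\asymp|t|$, and $\tau\to-\infty$ as $t\to-\infty$.

Conversely, given $h$, we integrate \eqref{eq:change} and the vector field $X(h)$. This produces an ancient Ricci flow, which is unique up to equivalence.

Finally, let $h_1,h_2$ come from equivalent flows. By Lemma \ref{l:slice} and \eqref{eq:change}, after a translation of $\tau$ they lie in the same $G$-orbit at every very negative time. An element of $G$ that matches them at a time $\tau_j$ also matches them at later times, by uniqueness for \eqref{eq:gauged}. We let $\tau_j\to-\infty$ and use the compactness of $G$.
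\end{proof}

\begin{prop}\label{p:reduction}
There are $G$-equivariant $C^6$ maps $\Psi:U\to Z_{10}$ and $F:U\to V$ on a ball $U\subset V$ about $0$, with $\Psi$ injective, such that
\[
\Psi(A)=S(A)+O(|A|^2),\quad F(A)=(2-\lambda_1)A+O(|A|^2),\quad\NN(\Psi(A))=D\Psi(A)F(A).
\]
Every sufficiently small ancient solution of \eqref{eq:gauged} has the form $h=\Psi(A(\tau))$, where
\begin{equation}\label{eq:ode}
A'=F(A).
\end{equation}
If $A(\tau)\to0$ as $\tau\to-\infty$, then $h$ is smooth and tends to $0$ in $C^\infty$.
\end{prop}

\begin{proof}
The operator $L$ is sectorial, and the little H\"older spaces are continuous interpolation spaces. So the center-unstable manifold theorem of Da Prato--Lunardi \cite{DL}, \cite[\S9.2]{Lu} applies. For each $K$ it gives a locally invariant $C^K$ graph over a neighborhood of $0$ in $S(V)$, tangent to $S(V)$ at $0$. The graph attracts every solution at a uniform exponential rate for as long as the solution stays small. In particular it contains every small ancient solution. It is the unique fixed point of a contraction once a cut-off function on $V$ is chosen, so a radial cut-off makes it $G$-invariant. We take $K=6$ to define $\Psi$ and $F$.

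Suppose now that $A(\tau)\to0$. For any $K$, the solution lies on the $C^K$ graph $\Psi_K$ at very negative times. At those times the map $\sigma\mapsto\sigma^*h=\Psi_K(\sigma^*A)$ is of class $C^K$ from $G$ to $Z_{10}$, and its derivatives are $O(|A|)$. The solution operator of \eqref{eq:gauged} is smooth and equivariant, so this map stays of class $C^K$ at later times. Since $G$ is transitive on $P$, the tensor $h$ is of class $C^K$, and $\|h\|_{C^K}=O(|A|)$ as $\tau\to-\infty$. Smoothness in $\tau$ follows from the equation.
\end{proof}

\section{The reduced flow on complex projective space}\label{sec:coefficients}

In this section $P=\CP^m$, so $n=2N-2$, and $F$ has no linear term. We put $q=n-2$. If $N$ is even, we put $E=E_r/r=\diag(1,\dots,1,-1,\dots,-1)$. We compute the two terms of $F$ that decide the dynamics.

\begin{prop}\label{p:coefficients}
We have $F(A)=\kappa(A^2)_0+O(|A|^3)$ with $\kappa=\frac8{N+2}$. If $N$ is even, then
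\[
F(sE)=\big(\omega s^3+O(s^4)\big)E,\qquad\omega=\frac{32(N-2)}{(N+2)(N+3)}>0.
\]
\end{prop}

The quadratic term agrees with the one in \cite{Li}, up to normalization, and it goes back to Kr\"oncke's formula for the third variation of the entropy \cite{Kr20}. The nonvanishing of $\omega$ corresponds to the third order obstruction of Li--Zhang \cite{LZ}.

We obtain both terms from Perelman's functional \cite{Pe}, which we write without the constraint on $f$:
\[
\WW(g,f)=\frac1{\operatorname{Vol}(\bar g)}\int\Big[\tfrac12\big(R+|\nabla f|^2\big)+f-\tfrac q2\Big]e^{-f}dV_g.
\]
For $g$ near $\bar g$, the function $(Q,f)\mapsto\WW(Qg,f)$ has a unique critical point $(Q_g,f_g)$ near $(1,0)$, which depends smoothly on $g$. This follows from the implicit function theorem; we check nondegeneracy in Appendix \ref{app}. Let $\EE(g)$ be the critical value, and let
\[
\GG(g)=-2\big(\Ric_g+\nabla^2f_g-Q_g\,g\big).
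\]
Perelman's first variation formula gives $D\EE_g[k]=\frac14(\GG(g),k)_g$, where
\[
(k,k')_g=\frac{Q_g^{n/2-1}}{\operatorname{Vol}(\bar g)}\int\langle k,k'\rangle_g\,e^{-f_g}dV_g.
\]
Since $\EE$ is invariant under scaling and diffeomorphisms, $\GG(g)$ is orthogonal in this product to all tensors $\beta g+\LL_Yg$.

The following lemma says that \eqref{eq:ode} is the gradient flow of $e(A):=\EE(\bar g+\Psi(A))$ up to a small relative error.

\begin{lemma}\label{l:gradient}
For diagonal $A\in U$ near $0$ and all $B\in V$, we have $\|\GG(\bar g+\Psi(A))\|_{L^2}\le C|F(A)|$ and
\[
De(A)[B]=q\fint\varphi_{F(A)}\varphi_B+O\big(|A|\,|F(A)|\,|B|\big).
\]
\end{lemma}

\begin{proof}
Let $g=\bar g+\Psi(A)$, and abbreviate $\NN=\NN(\Psi(A))$ and $\GG=\GG(g)$. Both $g$ and $f_g$ are invariant under the diagonal torus. So the component of $\nabla^gf_g$ along the Killing fields of $\bar g$ commutes with this maximal torus. It therefore belongs to its Lie algebra and preserves $g$. It follows that
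\[
v:=\GG-\NN=\beta g+\LL_Yg
\]
with $Y$ orthogonal to the Killing fields. By Korn's inequality, $\|v\|_{L^2}\asymp|\beta|+\|Y\|_{H^1}$. Since $\NN\in Z$ is $\bar g$-orthogonal to $\beta\bar g+\LL_Y\bar g$, and $(\GG,v)_g=0$, we get
\[
(v,v)_g=-(\NN,v)_g\le C|A|\,\|\NN\|_{L^2}\|v\|_{L^2}.
\]
Thus $\GG=S(F(A))+O(|A||F(A)|)$ in $L^2$. The Bochner formula gives $\fint|\nabla^2\varphi_A|^2=2\fint\varphi_A^2$, so $\fint|S(A)|^2=4q\fint\varphi_A^2$. The lemma follows from $De(A)[B]=\frac14(\GG,D\Psi(A)B)_g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coefficients}]
By Lemma \ref{l:entropy}(1), we have $e(A)=1+\frac{4q}3\fint\varphi_A^3+O(|A|^4)$. The moments of the uniform measure on the unit sphere of $\mathbb C^N$ give
\[
\fint\varphi_A\varphi_B=\frac{\tr(AB)}{N(N+1)},\qquad\fint\varphi_A^2\varphi_B=\frac{2\tr(A^2B)}{N(N+1)(N+2)}.
\]
So Lemma \ref{l:gradient} proves the first formula for diagonal $A$, and equivariance extends it to all $A$.

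Let $N$ be even. The matrix $F(sE)$ is fixed by $U(r)\times U(r)$, so it is a multiple of $E$. It is $O(s^3)$ because $(E^2)_0=0$. Hence $\GG(\bar g+\Psi(sE))=O(s^3)$, and Lemma \ref{l:entropy}(2) gives
\[
e(sE)=1+\frac{16(N-2)^2}{(N+1)(N+2)(N+3)}\,s^4+O(s^5).
\]
We apply Lemma \ref{l:gradient} with $A=sE$ and $B=E$, using $q\fint\varphi_E^2=\frac{2(N-2)}{N+1}$. This gives the value of $\omega$.
\end{proof}

\section{Classification of flows asymptotic to projective spaces}\label{sec:simplex}

In this section we find all small ancient solutions of \eqref{eq:ode} and prove Theorem \ref{t:simplex}. In the first two lemmas $P=\CP^m$.

By equivariance, $F$ preserves the diagonal matrices $a=\diag(a_1,\dots,a_N)$ and commutes with permutations. So $F_i-F_j$ vanishes on the hyperplane $a_i=a_j$ and is divisible by $a_i-a_j$. By Proposition \ref{p:coefficients}, every solution satisfies
\begin{equation}\label{eq:gap}
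(a_i-a_j)'=\big(\kappa(a_i+a_j)+O(|a|^2)\big)(a_i-a_j).
\end{equation}
In particular, equalities and strict inequalities between the entries are preserved. After applying an element of $G$, we may assume that a solution is diagonal with $a_1\ge\dots\ge a_N$. The cone over $\Delta_P$ is the invariant set
\[
\FF=\{a\in V:\ a_1\ge\dots\ge a_r\ge a_{r+1}=\dots=a_N\}.
\]

\begin{lemma}\label{l:face}
There are $\rho,c>0$ such that:
\begin{enumerate}
\item every ordered ancient solution of \eqref{eq:ode} with $|a|\le\rho$ lies in $\FF$;
\item $\langle F(a),a\rangle\ge c|a|^4$ for all $a\in\FF$ with $|a|\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ordering and $\tr a=0$ give $(r+1)a_{r+1}+(N-r-1)a_N\le0$ and $a_N\le-|a|/N$. Since $2r+2-N\ge1$, we obtain
\[
(r+1)(a_{r+1}+a_N)\le(2r+2-N)a_N\le-|a|/N.
\]
By \eqref{eq:gap}, the gap $y=a_{r+1}-a_N\ge0$ satisfies $y'\le-c|a|y\le-c'y^2$ if $\rho$ is small. A positive solution of this inequality blows up in finite backward time. So $y\equiv0$.

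(2) Write $a=\diag(s+b_1,\dots,s+b_r,-\beta,\dots,-\beta)$, where $\sum b_i=0$ and $rs=(N-r)\beta$. Then $s\ge\beta\ge0$, $|a|\asymp s$, and $b_i\ge-s-\beta\ge-2s$. Therefore
\[
\tr a^3=rs(s^2-\beta^2)+\sum_{i=1}^rb_i^2(3s+b_i)\ge rs(s^2-\beta^2)+s|b|^2.
\]
If $N$ is odd, then $\beta=\frac r{r+1}s$, so $\langle F(a),a\rangle=\kappa\tr a^3+O(|a|^4)\ge c|a|^3$. If $N$ is even, then $\beta=s$ and $|a-sE|=|b|$. The quartic part of $\langle F(a),a\rangle$ equals $N\omega s^4$ at $sE$. Hence
\[
\langle F(a),a\rangle\ge\kappa s|b|^2+N\omega s^4-Cs^3|b|-Cs^5\ge N\omega s^4-C's^5,
\]
where we used $Cs^3|b|\le\kappa s|b|^2+\frac{C^2}{4\kappa}s^5$.
\end{proof}

So the nonzero solutions in $\FF$ tend to $0$ as $\tau\to-\infty$. The next lemma gives their asymptotics.

\begin{lemma}\label{l:rates}
Let $a(\tau)$ be a nonzero small solution in $\FF$, and let $p=p(a)$. As $\tau\to-\infty$,
\[
a=\frac{E_p+o(1)}{\kappa(N-2p)|\tau|}\quad\text{if }2p<N,\qquad a=\frac{E+o(1)}{\sqrt{2\omega|\tau|}}\quad\text{if }2p=N.
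\]
\end{lemma}

\begin{proof}
Since $|a|'\le C|a|^2$, we have $|a|\ge c/|\tau|$ for very negative $\tau$, so $\int_{-\infty}|a|\,d\tau=\infty$. By \eqref{eq:gap}, the ratio $z=\frac{a_1-a_p}{a_p-a_N}\ge0$ satisfies
\[
z'=\big(\kappa(a_1-a_N)+O(|a|^2)\big)z\ge c|a|z.
\]
Thus $z\to0$, and $a=s(E_p+o(1))$ with $s=(a_1-a_N)/N$. If $2p<N$, then \eqref{eq:gap} gives $s'=(\kappa(N-2p)+o(1))s^2$, which proves the first formula.

If $2p=N$, we use instead the variables $s,b$ from the proof of Lemma \ref{l:face}. Then $|b|\le Czs$ and
\[
s'=\tfrac1N\langle F(a),E\rangle=\tfrac\kappa N|b|^2+\omega s^3+O(s^2|b|+s^4).
\]
In particular $s'/s=o(s)$. So $(z/s)'\ge cs\,(z/s)$ for very negative $\tau$, and $z/s\to0$. This gives $|b|=o(s^2)$ and $s'=(\omega+o(1))s^3$, which proves the second formula.
\end{proof}

Now we return to all projective spaces.

\begin{proof}[Proof of Theorem \ref{t:simplex}]
Fix a small $\rho>0$. If $P=\CP^m$, let $\mathcal C=G\cdot\FF$. Otherwise let $\mathcal C=V$; in this case $|A|'=(2-\lambda_1)|A|+O(|A|^2)$ with $2-\lambda_1>0$. In all cases, by Lemma \ref{l:face}, the ancient solutions of \eqref{eq:ode} with $|A|\le\rho$ are exactly the backward trajectories of the points of $\mathcal C$ in this ball. Along each nonzero one, $|A|$ is strictly increasing and tends to $0$ as $\tau\to-\infty$, and its forward extension meets the sphere $|A|=\rho$.

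Each $G$-orbit in $\mathcal C\cap\{|A|=\rho\}$ contains $\rho a/|a|$ for exactly one $a\in\Delta_P$. Let $g^a$ be the Ricci flow associated with the backward trajectory of $\rho a/|a|$. By Proposition \ref{p:reduction} and Lemma \ref{l:gauge}, these flows are nontrivial, asymptotic to $\bar g$ and pairwise inequivalent. By the same results, every nontrivial ancient flow asymptotic to $\bar g$ is equivalent to one of them.

The stabilizer of $A(\tau)$ is constant along a trajectory of an equivariant ODE. By Lemma \ref{l:slice} and the injectivity of $\Psi$, the isometry group of $\bar g+\Psi(A(\tau))$ is therefore $G_a$. The vector field $X(h)$ is $G_a$-invariant. So if we take $\phi_\tau=\mathrm{id}$ at the final time, then $\phi_\tau$ commutes with $G_a$, and $G_a$ is also the isometry group of $g^a(t)$.

Finally, the traceless Ricci tensor of $\bar g+\Psi(A)$ is $-(n-2)(\nabla^2\varphi_A)^\circ+O(|A|^2)$. Since $P$ is not a sphere, its maximum norm is comparable to $|A|$. On $\CP^m$ we have $|\tau|\asymp\log|t|$ by \eqref{eq:change}, and the rates follow from Lemma \ref{l:rates}. In the other cases $|A|\asymp e^{(2-\lambda_1)\tau}$. Then $\alpha(h)-2$ is integrable in $\tau$, so $|t|\asymp e^{-2\tau}$ and $|A|\asymp|t|^{-(2-\lambda_1)/2}$.
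\end{proof}

The proof recovers the isolation of $\bar g$ among shrinkers, which for $\CP^m$ is due to Kr\"oncke \cite{Kr16} and Li--Zhang \cite{LZ}.

\begin{cor}\label{c:isolated}
A shrinking soliton which is sufficiently close to $\bar g$ in $C^{11}$ is homothetic to $\bar g$.
\end{cor}

\begin{proof}
Lemma \ref{l:gauge} applies to its self-similar flow. By Lemma \ref{l:slice}, the resulting solution $A(\tau)$ stays in one $G$-orbit, so $|A|$ is constant. Since every small ancient solution tends to $0$, we get $A=0$.
\end{proof}

\section{Pinched ancient flows}\label{sec:pinched}

In this section we prove Theorem \ref{t:main} and its corollaries. Throughout, $n\ge4$. We use the following results.

\begin{enumerate}
\item[(a)] A pointwise $\frac14$-pinched metric has nonnegative complex sectional curvature. If the manifold is closed and the metric is not locally symmetric, then its normalized Ricci flow converges to constant positive curvature \cite{BS1,BS2}, \cite[Chapter 9]{Br10}.
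\item[(b)] A complete ancient flow with bounded nonnegative complex sectional curvature satisfies $\partial_tR\ge0$. If it is also simply connected with $\Ric>0$, and $R$ attains its space-time supremum at an interior time, then $\Ric=\nabla^2f$ for some function $f$ at that time \cite{Br09}.
\item[(c)] A nonflat noncompact flow as in the first sentence of (b) has zero asymptotic volume ratio \cite[Lemma 4.5]{CW}; compare \cite[11.4]{Pe}.
\item[(d)] A complete noncompact manifold with $0<K\le K_0$ is diffeomorphic to $\mathbb R^n$ and has $\inj\ge\pi/\sqrt{K_0}$ \cite{GM}, \cite[Appendix B]{CK}.
\item[(e)] A closed simply connected manifold with $0<\delta_0\le K\le1$ has $\inj\ge i_0(n,\delta_0)>0$ if $n$ is even (Klingenberg), or if $b_2=0$ \cite{FR,PeT}. If $n$ is odd and the manifold is pointwise $\delta$-pinched with $\delta>\frac{n-3}{4n-9}$, then $b_2=0$ \cite{Be60}, \cite[Chapter 1]{Br10}.
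\end{enumerate}
Note that $\frac{n-3}{4n-9}<\frac14$. Note also that a nonflat pinched ancient flow has $R>0$ by the strong maximum principle, and hence $K>0$. We write $\bar R(t)=\sup R(\cdot,t)$.

\subsection{From pointwise to global pinching}
We begin with the limiting case. The argument for steady solitons below uses the exponential decay of pinched curvature, as in Ni \cite{Ni}.

\begin{lemma}\label{l:compact}
Let $(M,g(t))$, $t\le0$, be a nonflat complete ancient flow with bounded curvature which is pointwise $\frac14$-pinched. Then $M$ is compact.
\end{lemma}

\begin{proof}
Suppose not. By (a), the facts (b)--(d) apply. There are two cases.

Suppose first that $\sup|t|\bar R(t)=\infty$. By (d) and Hamilton's point selection \cite[\S16]{Ha}, we obtain an eternal limit on which $R$ attains its space-time supremum at some $(x_0,0)$. The limit is again noncompact and $\frac14$-pinched, so $\Ric=\nabla^2f$ at time $0$ by (b) and (d). Then $\nabla R=-2\Ric(\nabla f)$, and $R+|\nabla f|^2$ is constant. In particular, $\nabla f$ is bounded and vanishes at $x_0$. As $f$ is strictly convex, $f\ge c\,d(x_0,\cdot)-C$. Along the gradient lines of $f$, pinching gives
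\[
\frac{dR}{df}=-\frac{2\Ric(\nabla f,\nabla f)}{|\nabla f|^2}\le-cR,
\]
so $R$ decays exponentially in the distance. The tensor $B=\frac12Rg-\Ric$ is divergence-free, and it is positive definite because $K>0$. Since the volume growth is polynomial, we get
\[
0=\int\Di\big(B(\nabla f)\big)=\int\langle B,\Ric\rangle>0,
\]
a contradiction.

Suppose next that $\bar R(t)\le C/|t|$. We claim that the flow is noncollapsed at all scales. Let $R(\cdot,t)\le\ell^{-2}$ on $B_t(x,\ell)$. By (b), the same bound holds on this set at all earlier times. At time $t-\ell^2$ the curvature is at most $C\ell^{-2}$ everywhere, so by (d) the ball $B_{t-\ell^2}(x,\ell)$ has volume at least $c\ell^n$. This ball is contained in $B_t(x,\ell)$, and its volume decreases by a factor at most $e$ up to time $t$. This proves the claim.

If $R\,d(x_0,\cdot)^2$ were bounded at time $0$, the claim would give a positive asymptotic volume ratio, contrary to (c). So it is unbounded. Dimension reduction \cite[\S22]{Ha}, \cite[11.4]{Pe} then gives a nonflat limit that splits off a line. This contradicts the pinching.
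\end{proof}

The next lemma makes this uniform and extends it below $\frac14$. Its injectivity radius estimate adapts an argument of Hamilton \cite[\S25]{Ha} and Chow--Knopf--Lu \cite{CKL}.

\begin{lemma}\label{l:global}
There are $\eps,C>0$ depending only on $n$ such that every nonflat complete ancient flow $(M,g(t))$, $t\le0$, which is pointwise $(\frac14-\eps)$-pinched is compact and satisfies $\max R\le C\min R$ at all times.
\end{lemma}

\begin{proof}
We first claim that there are $\eps,\Theta,C>0$ such that $\inf R(\cdot,t)\ge\bar R(t)/C$ whenever
\begin{equation}\label{eq:picked}
R\le2\bar R(t)\quad\text{on }M\times[t-\Theta/\bar R(t),t].
\end{equation}
Otherwise, after rescaling, there are flows $(M_j,g_j(t))$ with $\eps_j\to0$ and $R\le2$ for $t\in[-j,0]$, and points $p_j$, such that $R(p_j,0)\ge\frac12$ and $\inf R(\cdot,0)\to0$. In the following steps we work at time $0$ and take $j$ large.

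\textit{Step 1: For every $\ell$ there is $c(\ell)>0$ with $K\ge c(\ell)$ on $B(p_j,\ell)$.}
Pull the flows back by exponential maps to balls of a fixed radius. By Shi's estimates the lifted flows subconverge. In a limit, $R$ is a nonnegative supersolution of the heat equation, so it vanishes identically if it vanishes at one point at time $0$. Thus if $R(x_j,0)\to0$ with $x_j\in B(p_j,\ell)$, then a chain of boundedly many balls gives $R(p_j,0)\to0$, which is false. Pinching turns the lower bound for $R$ into one for $K$. In particular, $\operatorname{diam}M_j\to\infty$.

\textit{Step 2: Along a subsequence, $\inj(p_j)$ is bounded below.}
Identify the unit spheres at the points $p_j$ isometrically. Let $\Sigma_j(\ell)$ be the set of directions whose geodesics minimize up to length $\ell$. Passing to a subsequence, $\Sigma_j(\ell)\to\Sigma(\ell)$ in the Hausdorff sense for every integer $\ell$, and these nonempty compact sets decrease to a set $\Sigma$. Fix $\ell\ge4$ such that $\Sigma(\ell)$ lies within the angle $\frac\pi6$ of $\Sigma$. Choose $D_j\to\infty$ so slowly that $\Sigma_j(D_j)\to\Sigma$, and put
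\[
b=D_j-d\big(\cdot,\partial B(p_j,D_j)\big).
\]
Every direction in $\Sigma_j(\ell)$ is within $\frac\pi3$ of one in $\Sigma_j(D_j)$. By Toponogov's theorem, $b\ge D_j-(D_j^2-\ell D_j+\ell^2)^{1/2}\ge1$ on $\partial B(p_j,\ell)$. Since $b(p_j)=0$, the minimum of $b$ on $\overline{B(p_j,\ell)}$ is attained at a point $z_j$ at distance at least $1$ from the boundary.

Suppose that $\inj(z_j)\to0$ along a subsequence. Then there is a short geodesic loop $\gamma$ at $z_j$. As $z_j$ is a minimum, $b\circ\gamma$ attains its maximum at an interior parameter $s_0$. Let $y\in\partial B(p_j,D_j)$ be nearest to $\gamma(s_0)$, at distance $D\ge D_j-\ell$. Then $d(y,\gamma(\cdot))$ has a minimum at $s_0$, so a minimal geodesic from $\gamma(s_0)$ to $y$ is orthogonal to $\gamma$. Vary it by the field $(1-u/D)W$, where $u$ is the arclength and $W$ is the parallel translate of $\gamma'(s_0)$. The second variation of length is
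\[
\frac1D-\int_0^D\Big(1-\frac uD\Big)^2K\,du\le\frac1D-\frac{c(\ell+1)}4<0,
\]
a contradiction. So $\inj(z_j)$ is bounded below. Since the curvature and $d(p_j,z_j)$ are bounded, so is $\inj(p_j)$ by \cite{CGT}.

By Hamilton's compactness theorem, the flows subconverge to a complete, noncompact, nonflat, pointwise $\frac14$-pinched ancient flow with bounded curvature. This contradicts Lemma \ref{l:compact} and proves the claim.

Now let $t\le0$ be arbitrary. If \eqref{eq:picked} fails, we pass to a time in $[t-\Theta/\bar R(t),t]$ at which $\bar R$ is more than twice as large, and repeat. All these times lie in $[t-2\Theta/\bar R(t),t]$, where the curvature is bounded. So the process stops at some $t'\le t$ which satisfies \eqref{eq:picked} and $\bar R(t')\ge\bar R(t)$. By the claim and Myers' theorem, $M$ is compact. Since $\min R$ is nondecreasing,
\[
\min R(\cdot,t)\ge\min R(\cdot,t')\ge\bar R(t)/C.\qedhere
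\]
\end{proof}

\subsection{Classification of pinched flows}
We next identify the possible backward limits. For small $\eps$, Lemma \ref{l:global}, Myers' theorem and (e) give the following. The time slices of simply connected, nonflat, pointwise $(\frac14-\eps)$-pinched ancient flows, rescaled so that $\max R=1$, have uniform bounds on the curvature, diameter and injectivity radius.

\begin{lemma}\label{l:shrinker}
If $\eps=\eps(n)$ is small, then every closed simply connected pointwise $(\frac14-\eps)$-pinched shrinking soliton is a rank one symmetric space.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\eps_j\to0$. Their flows are ancient and self-similar. By the bounds above and Shi's estimates, they subconverge smoothly, after rescaling, to a closed pointwise $\frac14$-pinched shrinker with $K>0$. Since its flow is self-similar, (a) shows that it is a rank one symmetric space. If it is a sphere, then the shrinkers are strictly $\frac14$-pinched for large $j$, hence round by (a). If it is a projective space, then they are homothetic to it for large $j$ by Corollary \ref{c:isolated}. Both cases are contradictions.
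\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We pass to the universal cover and translate time so that the pinching holds for $t\le0$. By Lemma \ref{l:global}, $M$ is compact and $\max R\le C\min R$. We have $\frac2nR^2\le(\partial_t-\Delta)R\le2R^2$, so the maximum principle gives
\[
\min R(\cdot,t)\le\frac n{2|t|},\qquad\max R(\cdot,t)\ge\frac1{2|t|+\bar R(0)^{-1}}.
\]
Hence $R\asymp|t|^{-1}$ as $t\to-\infty$. For every sequence $t_i\to-\infty$, the flows $|t_i|^{-1}g(|t_i|t)$ therefore subconverge smoothly, up to diffeomorphisms, to a flow on $M$. Perelman's entropy $\mu(g(t),|t|)$ is monotone, and it is bounded as $t\to-\infty$ by this compactness. So it is constant on the limit, which is a shrinking soliton \cite{Pe}. By Lemma \ref{l:shrinker}, the limit is a rank one symmetric space.

The simply connected compact rank one symmetric spaces of dimension $n$ have different Betti numbers. So the limit does not depend on the sequence, and $g(t)$ is asymptotic to it. If it is a sphere, then $g(t)$ is $\frac12$-pinched for all very negative $t$, and it has constant curvature by \cite[Theorem 2]{BHS}. If it is a projective space, we apply Theorem \ref{t:simplex}.

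The converse holds because the flows $g^a$ are asymptotic to a $\frac14$-pinched metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:borderline}]
By Theorem \ref{t:main}, it suffices to exclude the flows $g^a$. For very negative $t$, the metric $g^a(t)$ is not Einstein, so it is not symmetric. If it were pointwise $\frac14$-pinched, then $P$ would be a space form by (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quotients}]
The universal cover is some $g^a$, and the deck group is a nontrivial subgroup of $G_a$ acting freely. Since $\chi(P)\ne0$, every element of the identity component of $G$ has a fixed point. For $\HP^m$ and $\OP^2$ the group $G$ is connected. So $P=\CP^m$, and the deck group is generated by an involution induced by an antiunitary map $J$ with $J^2=\pm1$. It acts freely exactly when $J^2=-1$, which forces $N=2k$.

Such a $J$ lies in $G_a$ exactly when it commutes with $a$, that is, when it defines a quaternionic structure on each eigenspace. This is possible exactly when all multiplicities of $a$ are even, and $J$ is then unique up to conjugation in $G_a$. These $a$ form the face of $\Delta_P$ with vertices $E_2,E_4,\dots,E_{2\lfloor k/2\rfloor}$.
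\end{proof}

\appendix
\section{Fourth variation of the entropy}\label{app}

In this appendix $P=\CP^m$, and we use the notation of Section \ref{sec:coefficients}.

\begin{lemma}\label{l:entropy}
Let $\varphi=\varphi_A$, and let $g_s$ be a $C^6$ curve of $C^{10,1/2}$ metrics with $g_0=\bar g$ and $\partial_sg_s|_{s=0}=S(A)$.
\begin{enumerate}
\item We have $\EE(g_s)=1+\frac{4q}3s^3\fint\varphi^3+O(s^4)$.
\item If $N$ is even, $A=E$ and $\|\GG(g_s)\|_{L^2}=O(s^3)$, then
\[
\EE(g_s)=1+\frac{16(N-2)^2}{(N+1)(N+2)(N+3)}\,s^4+O(s^5).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: Expansion of $\WW$.}
The conformal change of scalar curvature and one integration by parts give, for any metric $g'$,
\begin{multline*}
\WW(e^{2u}g',qu+H)=\frac1{\operatorname{Vol}(\bar g)}\int\Big\{\tfrac12\big[R_{g'}-q|\nabla u|^2-2\langle\nabla u,\nabla H\rangle+|\nabla H|^2\big]\\
+\big(qu+H-\tfrac q2\big)e^{2u}\Big\}e^{-H}dV_{g'}.
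\end{multline*}
Let $g'=\bar g+k$ with $k$ a TT tensor. Then $k$ does not change $R$ or $dV$ to first order, and the second order term of $\fint(R-q)\,dV$ is $\frac14\fint\langle Lk,k\rangle$ \cite[Chapter 4]{Bes}. We also have $(u-\frac12)e^{2u}=-\frac12+u^2+\frac43u^3+u^4+\cdots$. So the expansion of $\WW$ in $(u,H,k)$ has constant term $1$, no linear term, and quadratic term
\[
\WW_2(u,H,k)=\fint q\big(u^2-\tfrac12|\nabla u|^2\big)+2uH-\langle\nabla u,\nabla H\rangle+\tfrac12\big(|\nabla H|^2-H^2\big)+\tfrac18\langle Lk,k\rangle.
\]
For constant $u$ and $k=0$ this form is nondegenerate in $(u,H)$: its determinant on the constants is $-2n$, and $1$ is not an eigenvalue of $-\Delta$. This justifies the definition of $(Q_g,f_g)$. Moreover, $(\varphi,0,0)$ lies in the kernel of $\WW_2$.

Every symmetric 2-tensor is the sum of a conformal term, a TT tensor and a Lie derivative. So after a pull-back, the pair $(Q_{g_s}g_s,f_{g_s})$ agrees up to $O(s^3)$ with
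\[
\big(e^{2u}(\bar g+s^2k),\ qu+s^2\eta\big),\qquad u=s\varphi+s^2w,
\]
for some functions $w,\eta$ and some TT tensor $k$. Since $D\WW=O(s^2)$ along this curve, the error changes $\WW$ only by $O(s^5)$. Put $T=d\varphi\otimes d\varphi$. Using $\varphi^2-\frac12|\nabla\varphi|^2=-\frac14\Delta\varphi^2$, we obtain
\[
\EE(g_s)=1+\tfrac{4q}3s^3\fint\varphi^3+s^4\Lambda(w,\eta,k)+O(s^5),
\]
where
\[
\Lambda=\fint\Big[q\varphi^4+4q\varphi^2w+\big(2\varphi^2+\tfrac q4\Delta\varphi^2\big)\eta+\tfrac q2\langle T,k\rangle\Big]+\WW_2(w,\eta,k).
\]
This proves (1). In case (2) we have $D\WW=O(s^3)$, so $(w,\eta,k)$ is a critical point of $\Lambda$. It remains to compute the critical value.

\textit{Step 2: The scalar part.}
For $\varphi=\varphi_E$ we have $|\nabla\varphi|^2=\frac2N(1-\varphi^2)$, and $\frac{1+\varphi}2$ has the beta distribution with parameters $(\frac N2,\frac N2)$. Put
\[
\sigma=\frac1{N+1},\qquad\theta=\frac{2N}{N+3},\qquad\lambda_*=4+\frac4N,\qquad d=3N^2-N-6.
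\]
Then $\varphi^2=\sigma+\Phi$, where $\Delta\Phi=-\lambda_*\Phi$ and $\|\Phi\|^2=\theta\sigma^2$.

Let $\psi$ be one of these two components of $\varphi^2$, with eigenvalue $\lambda$. The terms of $\Lambda$ with $(w,\eta)=(x\psi,y\psi)$ are $\|\psi\|^2$ times
\[
4qx+\big(2-\tfrac{q\lambda}4\big)y+(2-\lambda)\big(\tfrac q2x^2+xy\big)+\tfrac{\lambda-1}2y^2.
\]
With $D_\lambda=(n-1)\lambda-n$, the critical value of this polynomial is $q\,\mathfrak s(\lambda)$, where
\[
\mathfrak s(\lambda)=\frac{8q(\lambda-1)}{(\lambda-2)D_\lambda}+\frac{12-q\lambda-q^2\lambda^2/16}{2D_\lambda}.
\]
The other scalar components have no linear term and contribute nothing. Since $q=2(N-2)$ and $D_{\lambda_*}=2d/N$, we get
\begin{equation}\label{eq:scalar}
\mathfrak s(0)=-\frac{4N-5}{N-1},\qquad\mathfrak s(\lambda_*)=\frac{4N(N-2)(3N+4)}{(N+2)d}-\frac{N^4-8N^2+4}{Nd}.
\end{equation}

\textit{Step 3: The TT part.}
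Let $T'$ be the TT part of $T$. The terms of $\Lambda$ that contain $k$ have the critical value $\frac{q^2}2\sigma^2I$, where $\sigma^2I=\langle T',(-L)^{-1}T'\rangle$.

The Lichnerowicz Laplacian $2-L$ acts as the Casimir operator of $SU(N)$ \cite{Ko}, normalized to be $2$ on $V$. For $N\ge4$, the representation $\operatorname{Sym}^2V$ is the sum of the trivial representation, a copy of $V$, and the two representations with highest weights $2\epsilon_1-2\epsilon_N$ and $\epsilon_1+\epsilon_2-\epsilon_{N-1}-\epsilon_N$. Their Casimir eigenvalues are $0$, $2$ and $4\pm\frac4N$. The tensor $T'$ is the image of $E\otimes E$ under an equivariant linear map. The component of $E\otimes E$ in $V$ is a multiple of $(E^2)_0=0$, and there is no invariant TT tensor. So $-L$ has only the eigenvalues $2\pm\frac4N$ on the components of $T'$, and
\begin{equation}\label{eq:resolvent}
\Big(4-\frac{16}{N^2}\Big)\sigma^2I=\langle(4+L)T',T'\rangle.
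\end{equation}

We compute the right side from $T$. We have $\tr T=2\sigma-\frac2N\Phi$, $\Di T=-(1+\frac1N)\,d\Phi$, and $\Di(\nabla^2\Phi)^\circ=-\frac1nD_{\lambda_*}d\Phi$. Hence
\[
T=T'+\frac{2\sigma}n\bar g+T_\Phi,\qquad T_\Phi=-\frac2{nN}\Phi\bar g+\frac{N^2-2}d(\nabla^2\Phi)^\circ.
\]
These three terms are orthogonal, and $4+L$ acts on the last two by $6$ and $2-\frac4N$. From $\|(\nabla^2\Phi)^\circ\|^2=\frac1n\lambda_*D_{\lambda_*}\|\Phi\|^2$ we get
\[
\|T_\Phi\|^2=\frac{4(N+2)(2N^3-4N-1)}{N(N+3)d}\,\sigma^2.
\]
Next, $\langle\mathring RT,T\rangle=0$, and $\Delta\,d\varphi=-d\varphi$ for the rough Laplacian. Therefore
\[
\langle(4+L)T,T\rangle=2\fint|\nabla\varphi|^4+\frac12\fint\big|\nabla|\nabla\varphi|^2\big|^2=\Big(8+\frac{16(2N+1)}{N^2(N+3)}\Big)\sigma^2.
\]
We subtract $\frac{12}{N-1}\sigma^2$ and $(2-\frac4N)\|T_\Phi\|^2$, and use \eqref{eq:resolvent}. This gives
\begin{equation}\label{eq:TT}
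I=\frac{2N^2+N+1}{(N-1)(N+3)}-\frac{2(2N^3-4N-1)}{(N+3)d}.
\end{equation}

\textit{Step 4: The sum.}
We have shown that
\[
\frac\Lambda{q\sigma^2}=(1+\theta)+\mathfrak s(0)+\theta\,\mathfrak s(\lambda_*)+(N-2)I.
\]
By \eqref{eq:scalar} and \eqref{eq:TT}, the terms without $d$ add up to $\frac{2N^2-2N-10}{N+3}$. The terms with $d$ add up to
\[
\frac{-6N^5+20N^4+24N^3-30N^2-40N-24}{(N+2)(N+3)d}=\frac{-2N^3+6N^2+6N+4}{(N+2)(N+3)}.
\]
The total is $\frac{8(N-2)(N+1)}{(N+2)(N+3)}$. Multiplying by $q\sigma^2=\frac{2(N-2)}{(N+1)^2}$ proves (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM96} U. Abresch and W. T. Meyer, A sphere theorem with a pinching constant below $1/4$, \emph{J. Differential Geom.} 44 (1996).
\bibitem{Be60} M. Berger, Sur quelques vari\'et\'es riemanniennes suffisamment pinc\'ees, \emph{Bull. Soc. Math. France} 88 (1960).
\bibitem{Be83} M. Berger, Sur les vari\'et\'es riemanniennes pinc\'ees juste au-dessous de $1/4$, \emph{Ann. Inst. Fourier} 33 (1983).
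\bibitem{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{Br09} S. Brendle, A generalization of Hamilton's differential Harnack inequality for the Ricci flow, \emph{J. Differential Geom.} 82 (2009).
\bibitem{Br10} S. Brendle, \emph{Ricci flow and the sphere theorem}, Amer. Math. Soc., 2010.
\bibitem{BHS} S. Brendle, G. Huisken and C. Sinestrari, Ancient solutions to the Ricci flow with pinched curvature, \emph{Duke Math. J.} 158 (2011).
\bibitem{BS1} S. Brendle and R. Schoen, Manifolds with $1/4$-pinched curvature are space forms, \emph{J. Amer. Math. Soc.} 22 (2009).
\bibitem{BS2} S. Brendle and R. Schoen, Classification of manifolds with weakly $1/4$-pinched curvatures, \emph{Acta Math.} 200 (2008).
\bibitem{CW} E. Cabezas-Rivas and B. Wilking, How to produce a Ricci flow via Cheeger--Gromoll exhaustion, \emph{J. Eur. Math. Soc.} 17 (2015).
\bibitem{CH} H.-D. Cao and C. He, Linear stability of Perelman's $\nu$-entropy on symmetric spaces of compact type, \emph{J. Reine Angew. Math.} 709 (2015).
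\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982).
\bibitem{CL} K. Choi and Y. Lai, Convergence of Ricci flow and long-time existence of harmonic map heat flow, arXiv preprint, 2025.
\bibitem{CK} B. Chow and D. Knopf, \emph{The Ricci flow: an introduction}, Amer. Math. Soc., 2004.
\bibitem{CKL} B. Chow, D. Knopf and P. Lu, Hamilton's injectivity radius estimate for sequences with almost nonnegative curvature operators, \emph{Comm. Anal. Geom.} 10 (2002).
\bibitem{DL} G. Da Prato and A. Lunardi, Stability, instability and center manifold theorem for fully nonlinear autonomous parabolic equations in Banach space, \emph{Arch. Rational Mech. Anal.} 101 (1988).
\bibitem{Eb} D. G. Ebin, The manifold of Riemannian metrics, \emph{Proc. Sympos. Pure Math.} 15 (1970).
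\bibitem{FR} F. Fang and X. Rong, Positive pinching, volume and second Betti number, \emph{Geom. Funct. Anal.} 9 (1999).
\bibitem{GM} D. Gromoll and W. Meyer, On complete open manifolds of positive curvature, \emph{Ann. of Math.} 90 (1969).
\bibitem{Ha} R. S. Hamilton, The formation of singularities in the Ricci flow, \emph{Surveys in Differential Geometry} II (1995).
\bibitem{KS} D. Knopf and N. \v Se\v sum, Dynamic instability of $\CP^N$ under Ricci flow, \emph{J. Geom. Anal.} 29 (2019).
\bibitem{Ko} N. Koiso, Rigidity and stability of Einstein metrics: the case of compact symmetric spaces, \emph{Osaka J. Math.} 17 (1980).
\bibitem{Kr16} K. Kr\"oncke, Rigidity and infinitesimal deformability of Ricci solitons, \emph{J. Geom. Anal.} 26 (2016).
\bibitem{Kr20} K. Kr\"oncke, Stability of Einstein metrics under Ricci flow, \emph{Comm. Anal. Geom.} 28 (2020).
\bibitem{Li} Y. Li, Parametrization of ancient Ricci flows with smooth compact tangent shrinkers, arXiv:2610.30939.
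\bibitem{LZ} Y. Li and W. Zhang, Rigidity of complex projective spaces in Ricci shrinkers, arXiv:2203.07762.
\bibitem{Lu} A. Lunardi, \emph{Analytic semigroups and optimal regularity in parabolic problems}, Birkh\"auser, 1995.
\bibitem{Ni} L. Ni, Ancient solutions to K\"ahler--Ricci flow, \emph{Math. Res. Lett.} 12 (2005).
\bibitem{Pe} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.
\bibitem{PT09} P. Petersen and T. Tao, Classification of almost quarter-pinched manifolds, \emph{Proc. Amer. Math. Soc.} 137 (2009).
\bibitem{PeT} A. Petrunin and W. Tuschmann, Diffeomorphism finiteness, positive pinching, and second homotopy, \emph{Geom. Funct. Anal.} 9 (1999).
\bibitem{SW} U. Semmelmann and G. Weingart, Stability of compact symmetric spaces, \emph{J. Geom. Anal.} 32 (2022).
\end{thebibliography}

\end{document}
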